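\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\def\II{\mathbb{I}}
\def\vp{\varphi}
\def\ov{\overline}
\def\sm{\setminus}

\begin{document}

\title[Short proofs for snake cones]
{Short proofs that snake cones are simply connected and noncontractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eda, Karimov and Repov\v{s} used the topologist's sine curve to attach a space
$SC(Z)$ to every pointed space $Z$. They proved that $SC(Z)$ is simply
connected if $Z$ is path connected, and noncontractible if $Z$ is
noncontractible. We give short elementary proofs of both theorems for
arbitrary $Z$. The first proof is one explicit homotopy of infinite products
of loops. The second follows one path in the parameter square of a supposed
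contraction. In particular we recover the fact that $SC(\mathbb{S}^1)$ is a
simply connected, noncontractible, cell-like Peano continuum of dimension two.
\end{abstract}

\maketitle

\section{Introduction}

For compact polyhedra, being cell-like is the same as being contractible. For
Peano continua it is not: Griffiths' one-point union of two cones over the
Hawaiian earring \cite{Gr} is cell-like and $2$-dimensional, but its
fundamental group is nontrivial. Eda, Karimov and Repov\v{s} \cite{EKR1}
showed that a $2$-dimensional example can even be simply connected. It comes
from their functor $SC(-,-)$, now called the \emph{snake cone}, which glues an
infinite, tapering cylinder over a space $Z$ to a square along the
topologist's sine curve.

In this note we give short proofs of the two main theorems of \cite{EKR1}. As
there, no compactness, separation or local condition is imposed on $Z$.

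\begin{thm}\label{thm:main1}
If $(Z,z_0)$ is a path connected pointed space, then $SC(Z,z_0)$ is simply
connected.
\end{thm}

\begin{thm}\label{thm:main2}
If $(Z,z_0)$ is a pointed space and $Z$ is not contractible, then $SC(Z,z_0)$
is not contractible.
\end{thm}

Together with the point-set properties checked in Lemma~\ref{lmm:peano}, they
give the following.

\begin{cor}\label{cor:main}
Let $Z$ be a noncontractible Peano continuum of dimension $n$, $0<n<\infty$.
Then $SC(Z,z_0)$ is a simply connected, noncontractible, cell-like Peano
continuum of dimension $n+1$. For $Z=\mathbb{S}^1$ this dimension is $2$.
\end{cor}

The proof of Theorem~\ref{thm:main1} in \cite{EKR1} pushes a loop off
infinitely many fibres, splits it into possibly infinitely many basic loops,
and contracts each of these. A shorter proof in \cite{EKR3} applies the van
Kampen theorem and computes with infinite words. It relies on Eda's description
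of the fundamental group of a shrinking wedge as a free $\sigma$-product, and
on his theorem that continuous maps induce standard homomorphisms of such
products. We take the two-set open cover from \cite{EKR3}. We also use an
alternating infinite product, of the kind familiar from the Eilenberg--Mazur
swindle, which occurs for basic loops in \cite[Lemma 3.7]{EKR1} and for single
letters in \cite{EKR3}. What is new is that we slide the entire bottom level of
$SC(Z)$ along the sine curve. The swindle then applies to an arbitrary loop in
that level at once, so we need neither a decomposition into basic loops nor any
knowledge of the fundamental group of a shrinking wedge.

The proof of Theorem~\ref{thm:main2} in \cite{EKR1} first makes a contraction
\emph{flat}, so that it takes levels into levels. It then defines a
circle-valued map according to the homotopy classes of the restrictions to the
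levels, and proves its continuity by cases. The same method is used in
\cite{EKR4,EKRZ} for the alternating cone, a related functor whose values are
in general not homotopy equivalent to those of $SC$. When $Z$ is path connected
and $\pi_1(Z)\ne 1$, the theorem also follows from the nonvanishing of
$H_2(SC(Z))$ proved in \cite{EKR2}. We keep two ideas from
\cite[Lemmas 4.3 and 4.4]{EKR1}: retraction onto a fibre, and a degree
argument, for which that paper refers to D\k{e}bski \cite{De}. However, we
apply the degree argument only to the limit segment of the sine curve, where
$Z$ plays no role. It yields a path along which we read off a contraction of
$Z$, and no flattening is needed.

The proofs of the two theorems quote none of these results. From algebraic
topology they use only elementary facts about loops and the fact that the
circle is not simply connected.

\section{Preliminaries}

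We follow the notation of \cite{EKR1}. Let $\II=[0,1]$, and write $(x;y)$ for
the point of $\II^2$ with abscissa $x$ and \emph{height} $y$. Put $A=(0;0)$,
$B=(0;1)$, $A_n=(1/n;0)$ and $B_n=(1/n;1)$ for $n\ge1$, and consider the
segments
\[
L=[A,B],\qquad L_{2n-1}=[A_n,B_n],\qquad L_{2n}=[B_n,A_{n+1}].
\]
Let $S=\bigcup_{k\ge1}L_k$. The piecewise linear sine curve is $T=S\cup L$.

The set $X=SC(Z,z_0)$ is obtained from $\II^2\sqcup(T\times Z)$ by identifying
$(a,z_0)$ with $a$ for $a\in T$, and collapsing $\{a\}\times Z$ to $a$ for
$a\in L$. We may therefore write
\[
X=(\II^2\times\{z_0\})\cup(S\times Z),
\]
and we regard $\II^2$ as a subset of $X$. Let $p(a,z)=a$, with coordinates
$p_1$ and $p_2$, and let $M_y=p_2^{-1}(\{y\})$. The open set $X\sm L$ carries
the quotient topology. A neighborhood base at $a\in L$ consists of the sets
$p^{-1}(N)$, where $N$ is a neighborhood of $a$ in $\II^2$. Thus $p$ is
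continuous, and
\begin{itemize}
\item[$(*)$] a map $f$ into $X$ is continuous at a point of $f^{-1}(L)$ as soon
as $p\circ f$ is continuous there.
\end{itemize}

\begin{lmm}\label{lmm:lift}
\emph{(a)} The topology of $X\sm L$ is the one induced from $\II^2\times Z$.

\emph{(b)} Let $D\subset\II^2$, and let $\vp_t:D\to\II^2$ be a homotopy with
$\vp_t(D\cap S)\subset S$ and $\vp_t(D\cap L)\subset L$ for all $t$. Then
$\tilde\vp_t(a,z)=(\vp_t(a),z)$ is a homotopy $p^{-1}(D)\to X$.
\end{lmm}

\begin{proof}
(a) The quotient topology is at least as fine as the induced one. Conversely,
let $O\subset X\sm L$ be open and $(a,z)\in O$. If $a\notin S$, take $G=Z$ and
an open $N\ni a$ which misses $T$ and satisfies $N\times\{z_0\}\subset O$. If
$a\in S$, take open sets $N\ni a$ and $G\ni z$ with
$(N\cap S)\times G\subset O$. Should $G$ contain $z_0$, then $(a,z_0)\in O$,
and we shrink $N$ so that $N\times\{z_0\}\subset O$. In every case
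$X\cap(N\times G)\subset O$.

(b) If $\vp_t(a)\in L$, continuity at $((a,z),t)$ follows from $(*)$. Otherwise
$a\notin L$, and it follows from (a).
\end{proof}

We call $\tilde\vp_t$ the \emph{lift} of $\vp_t$. The next lemma is needed only
for Corollary~\ref{cor:main}. Recall that a compact subset of an ANR is
cell-like if and only if it is contractible in each of its neighborhoods
\cite{La}.

\begin{lmm}\label{lmm:peano}
If $Z$ is a Peano continuum of dimension $n$, $0<n<\infty$, then $X$ is a
cell-like Peano continuum of dimension $n+1$.
\end{lmm}

\begin{proof}
The space $X$ is compact, being a continuous image of $\II^2\sqcup(T\times Z)$.
Embed $Z$ in the unit ball of $\ell^2$ with $z_0=0$. Then the continuous
injection $((x;y),z)\mapsto((x;y),xz)$ embeds $X$ in
$\mathbb{R}^2\times\ell^2$. Preimages under $p$ of convex sets are path
connected, so $X$ is connected, and locally connected at the points of $L$. The
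set $X\sm L$ is locally connected because it is a quotient of the locally
connected space $(\II^2\sm L)\sqcup(S\times Z)$.

Next, $X$ is the union of the compact sets $\II^2$ and $L_k\times Z$, $k\ge1$,
and $\dim(\II\times Z)=\dim Z+1$ by \cite{Mo}. A metrizable space covered by
countably many closed sets of dimension at most $d$ has dimension at most $d$
\cite{En}. Hence $\dim X=n+1$.

Finally, let $m\ge2$. Shrink the arc $L_1\cup\dots\cup L_{2m-2}$ within itself
to its end $A_m$, keeping $A_m$ and the rest of $T$ fixed. By Tietze's theorem
this extends to a homotopy of $\II^2$ starting at the identity. Its lift
deforms $X$, within $X$, into the set of points of $\mathbb{R}^2\times\ell^2$
at distance at most $1/m$ from $\II^2\times\{0\}$. That set is convex, and for
large $m$ it lies in any prescribed neighborhood of $X$.
\end{proof}

We write $\ov f$ for the reverse of a path $f$. A \emph{free} homotopy of loops
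may move the base point. A loop which is freely homotopic to a constant loop is
trivial in the fundamental group. Throughout,
\[
U_0=p_2^{-1}([0,1)),\qquad U_1=p_2^{-1}((0,1]),\qquad W=U_0\cap U_1,\qquad
C=(0;1/2).
\]

\section{Proof of Theorem 1.1}

The first lemma is an explicit form of the deformation in
\cite[Lemma 3.5]{EKR1}.

\begin{lmm}\label{lmm:deform}
For $i=0,1$, the inclusion $U_i\to X$ is homotopic to a map into $M_0$ which
sends $C$ to $A$.
\end{lmm}

\begin{proof}
On the strip $[1/(n+1),1/n]\times\II$ use the coordinates $(\xi,y)$, where
$\xi=n(n+1)x-n$. There $S$ consists of the segments $\xi=0$, $\xi=y$ and
$\xi=1$. In these coordinates put
\[
\rho_0(\xi,y)=\Bigl(\max\Bigl\{0,\frac{\xi-y}{1-y}\Bigr\},0\Bigr)\quad(y<1),
\qquad
\rho_1(\xi,y)=\Bigl(\min\Bigl\{1,\frac{\xi}{y}\Bigr\},1\Bigr)\quad(y>0).
\]
On $L$ put $\rho_0=A$ and $\rho_1=B$. Where it is defined, $\rho_i$ sends $L_k$
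to the end of $L_k$ of height $i$, so the formulas agree on adjacent strips. It
is continuous at $L$ because it maps each strip into itself. The straight-line
homotopy from the inclusion to $\rho_i$ preserves $L$ and every $L_k$, so it
lifts to a deformation of $U_i$ into $M_i$. For $i=1$, continue with the lift
of $(x;1)\mapsto(x;1-t)$, $t\in\II$.
\end{proof}

\begin{lmm}\label{lmm:swindle}
Every loop $f$ in $M_0$ based at $A$ is null-homotopic in $X$.
\end{lmm}

\begin{proof}
Define $\vp_t:\II\times\{0\}\to\II^2$ for $t\ge0$ by
\[
\vp_{2j}(x;0)=\Bigl(\frac{x}{1+jx};0\Bigr),\qquad
\vp_{2j+1}(x;0)=\Bigl(\frac{x}{1+jx};1\Bigr)\qquad(j=0,1,2,\dots),
\]
interpolating linearly in $t$ between consecutive integers. The point
$\vp_t(A_n)$ travels along the polygonal line
$A_nB_nA_{n+1}B_{n+1}\cdots\subset S$, and $\vp_t(A)$ stays in $L$. So $\vp_t$
lifts, and $f_t=\tilde\vp_t\circ f$ is a continuous family of loops with
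$f_0=f$. If $t=2j\pm y$ with $y\in\II$, then $f_t$ lies in $M_y$ and is based
at $(0;y)$. Moreover, $p_1\circ f_t\le 1/(j+1)$ for $t\ge2j$.

For $y\in\II$ form the infinite product
\[
F_y=f_y\;\ov{f_{2-y}}\;f_{2+y}\;\ov{f_{4-y}}\;f_{4+y}\cdots,
\]
where the $m$-th factor is traversed on $[1-\frac1m,1-\frac1{m+1}]$ and
$F_y(1)=(0;y)$. The map $(s,y)\mapsto F_y(s)$ is continuous for $s<1$ by
pasting. It is continuous at $s=1$ by $(*)$, since $p_2F_y(s)=y$, and
$p_1F_y(s)\to0$ uniformly in $y$ as $s\to1$. Hence it is a free homotopy
between
\[
F_0=f\,(\ov{f_2}f_2)(\ov{f_4}f_4)\cdots\qquad\text{and}\qquad
F_1=(f_1\ov{f_1})(f_3\ov{f_3})\cdots.
\]
Each bracket contracts within its own image, relative to its ends. These images
converge to $A$ in the first product and to $B$ in the second, so all the
brackets of a product can be contracted simultaneously. Thus $F_0$ is homotopic
to $f$, and $F_1$ is homotopic to a constant loop.
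\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The fibres of $p$ are path connected and meet $\II^2$, so $X$ and $W$ are path
connected. By the Lebesgue number lemma, a loop at $C$ can be cut into finitely
many paths, each lying in $U_0$ or in $U_1$, with all division points in $W$.
Joining these points to $C$ within $W$, we see that $\pi_1(X,C)$ is generated
by loops in $U_0$ and loops in $U_1$. By Lemma~\ref{lmm:deform} each such loop
is freely homotopic to a loop in $M_0$ based at $A$, which is null-homotopic by
Lemma~\ref{lmm:swindle}.
\end{proof}

\section{Proof of Theorem 1.2}

We begin with a lemma about the square.

\begin{lmm}\label{lmm:path}
Let $g:\II\times\II\to\II$ be continuous, with $g(y,0)=y$ and $g(y,1)=0$ for
all $y$. Then there is a path from $(1/2,0)$ to $\{0,1\}\times\II$ along which
$0<g<1$.
\end{lmm}

\begin{proof}
Let $\Omega$ be the component of $(1/2,0)$ in the set where $0<g<1$. It is open
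in $\II\times\II$ and path connected, and on its frontier $g$ takes only the
values $0$ and $1$. Hence the map $e:\II\times\II\to\mathbb{S}^1$ which equals
$\exp(2\pi ig)$ on $\Omega$ and $1$ elsewhere is continuous. We have
$e(y,0)=\exp(2\pi iy)$ and $e(y,1)=1$. If $\Omega$ missed $\{0,1\}\times\II$,
then $e$ would contract the generator of $\pi_1(\mathbb{S}^1)$ relative to its
ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that $X$ is contractible, and choose $H:X\times\II\to X$ with
$H(w,0)=w$ and $H(w,1)=A$. We shall contract $Z$.

Apply Lemma~\ref{lmm:path} to $g(y,t)=p_2H((0;y),t)$. We obtain a path
$(y(s),t(s))$, $s\in\II$, such that
\[
y(0)=1/2,\qquad t(0)=0,\qquad y(1)\in\{0,1\},\qquad H((0;y(s)),t(s))\in W.
\]
Each point $((0;y(s)),t(s))$ has a neighborhood in $H^{-1}(W)$ of the form
$p^{-1}([0,\delta)\times J)\times J'$, with $J$ and $J'$ open in $\II$. By
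compactness, finitely many of these neighborhoods cover all such points. If
$\delta>0$ is the least of their widths, then
\begin{equation}\label{eq:middle}
H(w,t(s))\in W\quad\text{whenever } p_1(w)<\delta\text{ and }p_2(w)=y(s).
\end{equation}

Choose $k$ so that $L_k$ and $L_{k+1}$ lie in $[0,\delta)\times\II$ and their
common end has height $y(1)$. Any large odd $k$ will do if $y(1)=1$, and any
large even $k$ if $y(1)=0$. Define $r:W\to Z$ by
\[
r(a,z)=\begin{cases}z&\text{if }a\in L_k,\\ z_0&\text{otherwise.}\end{cases}
\]
This map is constant on the open set $W\sm p^{-1}(L_k)$, and it is the
projection $(a,z)\mapsto z$ on the open set
$W\sm p^{-1}(L\cup\bigcup_{j\ne k}L_j)$. The two sets cover $W$, because $L_k$
meets the other segments only at heights $0$ and $1$. So $r$ is continuous.

Let $\ell_j(y)$ be the point of $L_j$ of height $y$. By \eqref{eq:middle} we
can define two homotopies $K_k,K_{k+1}:Z\times\II\to Z$ by
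\[
K_j(z,s)=r\bigl(H((\ell_j(y(s)),z),\,t(s))\bigr).
\]
At $s=0$ we have $K_k(z,0)=z$ and $K_{k+1}(z,0)=z_0$. At $s=1$ the two
homotopies agree, since $\ell_k(y(1))=\ell_{k+1}(y(1))$. Hence $K_k$, followed
by the reverse of $K_{k+1}$, is a contraction of $Z$.
\end{proof}

\begin{rmk}
The last proof uses $H$ only on a neighborhood of $L$. It therefore shows that
if $Z$ is not contractible, then no neighborhood of $L$ is contractible in
$SC(Z,z_0)$.
\end{rmk}

\end{document}
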